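\documentclass[12pt]{article}

\newenvironment{pf}{\noindent\textbf{Proof.}~}{\hfill{$\Box$}\medskip}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf1}
\DeclareMathOperator{\maj}{maj}

\title{A construction of nearly complete single-track Gray codes for almost all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single-track Gray code is a cyclic Gray code whose coordinates are all read from one circular track. A code of length $n$ built from necklaces omits at least $2^{n/p}$ words for every odd prime $p$ dividing $n$. We show that this exponential loss can be avoided at most lengths. For every $\varepsilon>0$ there is a constant $C$ such that, for all $n$ outside a set of upper density at most $\varepsilon$, some binary single-track Gray code of length $n$ has period at least $2^n-n^C$. We construct the codes by placing the heads unevenly, according to majority functions, and absorbing the short necklaces.
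\end{abstract}

\medskip
\noindent
{\bf Math Sc. Classification (2020):} 05C45, 05B40, 05B45, 94A55.

\section{Introduction}\label{sec:intro}

A binary \emph{single-track Gray code} (STGC) is a cyclic list of distinct words of length $n$ in which neighbours differ in one bit and all coordinates run through shifted copies of one sequence. Hiltgen, Paterson and Brandestini~\cite{HPB} introduced these codes for rotary encoders, where $n$ heads placed around one track distinguish as many positions as the code has words. The number of words is the \emph{period}. The basic question is how close the largest period $M(n)$ comes to $2^n$.

The general construction in~\cite{HPB} reaches period $2^{n-O(\sqrt n)}$. Etzion and Paterson~\cite{EP} obtained longer codes by ordering necklaces and self-dual necklaces, including codes of period $2^n-2n$ when $n$ is a power of two. Schwartz and Etzion~\cite{SE} proved these optimal. They also gave a recursion that is asymptotically optimal if suitable seed codes exist. Recently, Dzoba~\cite{Dz} showed that $M(p)=2^p-2$ for odd primes $p\le47$, and for all odd primes under a conjecture of Degni and Drisko. Shi and Dai~\cite{SD} proved that $M(2p)=2^{2p}-4$ for every odd prime $p$, and asked for $M(2m)$ when $m$ is odd and composite.

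All these optimal codes have evenly spaced heads. Such a code omits at least $2^{n/p}$ words for every odd prime $p\mid n$, which is exponentially many for a typical $n$. We prove that the true loss is typically polynomial. For every $\varepsilon>0$ there is a constant $C$ such that
\[
 M(n)\ge 2^n-n^C
\]
for all $n$ outside a set of upper density at most $\varepsilon$ (Theorem~\ref{thm:main}). In particular, this answers the question of Shi and Dai for most $m$, up to an additive polynomial term. Exceptional lengths cannot be avoided, since $M(3^a)\le 2^{3^a}-2^{3^{a-1}}$.

The heads of an STGC tile a cyclic group. We use a tile with many different complements, in the spirit of de Bruijn's nonperiodic factorizations~\cite{dB}. One kind of complement was suggested by the fixed-point description of classical processes without a fixed causal order~\cite{BW}. For this tile we partition almost all words into orbits of full size, which take the place of necklaces. This step follows the plan of Keevash's proofs of the existence of designs~\cite{K1,K2}: find a signed solution, remove its overlaps by exchanges, and absorb its negative part. We then stack a bounded number of copies of the tile and join the orbits into one Gray code.

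Section~\ref{sec:prelim} contains two period bounds and some lemmas on Hamilton cycles. Section~\ref{sec:heads} defines the head positions, and Section~\ref{sec:tiling} constructs the partition into orbits. Section~\ref{sec:layers} passes to the stacked system. In Section~\ref{sec:construction} we join the orbits and prove the main theorem. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Words are binary, distances are Hamming distances, and a word is even or odd according to its weight. Sets of words are regarded as induced subgraphs of the hypercube. We write $\Z_k=\Z/k\Z$, and $e_z$ denotes a unit vector.

\subsection{Single-track Gray codes}

\begin{defi}\normalfont
An STGC of length $n$ and period $P$ consists of a \emph{track} $s:\Z_P\to\F_2$ and a set $H\subseteq\Z_P$ of $n$ \emph{heads}, such that the codewords $(s(t+h))_{h\in H}$, $t\in\Z_P$, are distinct and consecutive codewords are adjacent. The heads are \emph{evenly spaced} if $H=\{0,r,\ldots,(n-1)r\}$ for some $r$.
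\end{defi}

The following bounds serve only to put the main theorem in context. The first is implicit in~\cite{SE}. The second rests on the splitting argument of \L aba and Londner~\cite{LL} and a count of cyclotomic factors as in~\cite{CM}.

\begin{prop}\label{prop:bounds}
Let $p$ be an odd prime and let $p^a\mid n$ with $a\ge1$. An STGC of length $n$ with evenly spaced heads omits at least $2^{n/p}$ words. Every STGC of length $n$ omits at least $2^{p^{a-1}}$ words.
\end{prop}

\begin{pf}
Let $A=\{t:s(t+1)\ne s(t)\}$. For each $t$ there is exactly one head $h(t)$ with $t+h(t)\in A$.

For evenly spaced heads this gives $A+nr=A$, so $s(t+nr)+s(t)$ is constant. Advancing time by $r$ therefore acts on codewords as the rotation or the complemented rotation. The subgroup of order $p$ in the group generated by this map fixes exactly $2^{n/p}$ words, and it fixes all codewords or none. This proves the first bound.

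Let $p^e$ exactly divide $P$. By Sands' theorem~\cite{Sands}, a nonzero difference in $A$ and a nonzero difference in $H$ never have the same greatest common divisor with $P$. Hence $h(t+P/p)\equiv h(t)\pmod{p^{e-1}}$. As $p$ is odd, the parity of the codeword on each class of heads modulo $p^{e-1}$ has period $P/p$. Each vector of these parities is thus taken by a multiple of $p$ codewords, so some word with that vector is omitted. Finally, each cyclotomic polynomial $\Phi_{p^j}$, $1\le j\le e$, divides the generating polynomial of $A$ or of $H$. Evaluation at $1$ shows that at least $a$ of them divide that of $H$. For each such $j$, the number of occupied classes modulo $p^j$ is $p$ times the number modulo $p^{j-1}$. Thus there are at least $p^{a-1}$ classes of heads.
\end{pf}

\subsection{States and moves}\label{subsec:states}

A \emph{head system} is a finite cyclic group $K$ with a subset $H$. For $s:K\to\F_2$ and $g\in K$, define the \emph{window} $w_g(s)$ and the \emph{translate} $g\cdot s$ by
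\[
 w_g(s)=(s(g+h))_{h\in H},\qquad (g\cdot s)(t)=s(t+g).
\]
A \emph{move} is a function all of whose windows have weight one. A \emph{state} is a sum of moves. Two states are \emph{adjacent} if their sum is a move. All windows of a state have the same parity, which we call the parity of the state.

In the free abelian group on the words, put
\[
 \partial s=\sum_{g\in K}[w_g(s)],\qquad \one_U=\sum_{u\in U}[u].
\]
We call $\partial s$ the \emph{boundary} of $s$. A family of states \emph{tiles} a set $U$ of words if the sum of its boundaries is $\one_U$. In that case $K$ acts freely on the set of all translates of these states, and $w_0$ maps this set bijectively onto $U$. The next lemma extends the necklace construction of~\cite{EP}, which is the case $H=K$.

\begin{lem}\label{lem:lift}
Suppose that $s_0,\ldots,s_{r-1}$ is a path of states that tiles $U$, and that $s_{r-1}$ is adjacent to $\gamma\cdot s_0$ for a generator $\gamma$ of $K$. Then there is an STGC of length $|H|$ and period $|U|$.
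\end{lem}

\begin{pf}
Put $s_{t+r}=\gamma\cdot s_t$. The words $w_0(s_t)$ form a Gray cycle through $U$. For $h=j\gamma$ we have $s_t(h)=s_{t+jr}(0)$, so they are read from the track $t\mapsto s_t(0)$.
\end{pf}

Identify $K$ with $\Z_k$, with generator $\gamma=1$. The \emph{$(c,\lambda)$-extension} of $(K,H)$ is the head system
\[
 \bigl(\Z_{c\lambda k},\ \{i+c\lambda h:0\le i<c,\ h\in H\}\bigr).
\]
We describe a function $s$ on $\Z_{c\lambda k}$ by the sequence of functions $r_t(g)=s(t+c\lambda g)$ on $K$. The only constraint is $r_{t+c\lambda}=\gamma\cdot r_t$, and the window of $s$ at time $t$ is
\[
 \bigl(w_0(r_t),\ldots,w_0(r_{t+c-1})\bigr).
\]
\emph{Column $i$} consists of the $r_t$ with $t\equiv i\pmod c$. Putting arbitrary moves in one column and zeros elsewhere gives a move. Hence $s$ is a state whenever each column consists of states of one parity.

Suppose that a union $\cD$ of free $K$-orbits of states is divided into groups of $\lambda$ orbits of equal parity. Choose representatives $d_0,\ldots,d_{\lambda-1}$ in each group. The rule $d_0\mapsto d_1\mapsto\cdots\mapsto d_{\lambda-1}\mapsto\gamma\cdot d_0$ extends to a permutation $\theta$ of $\cD$ commuting with $K$. We call it a \emph{$\lambda$-th root}. It preserves parity, $\theta^\lambda$ is translation by $\gamma$, and all its cycles have length $\lambda k$.

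\subsection{Hamilton cycles}

Suppose that a cycle and a disjoint cycle or path contain opposite edges of a $4$-cycle. Replacing these edges by the other two merges them. We call this a \emph{switch}.

A \emph{prism} is a Cartesian product $C\mathbin\square G$, where $G$ is connected with maximum degree $\Delta$ and the \emph{spine} $C$ is a cycle of length at least $2\Delta+5$. Each edge of a prism projects to a vertex or an edge of $G$. Prisms are known to be Hamiltonian~\cite{BP}, and we need a refinement.

\begin{lem}\label{lem:prism}
Let some edges of a prism be prescribed, with pairwise disjoint projections. Then a Hamilton cycle contains them. If $p,p'\in G$ are joined by a path of odd length avoiding these projections, then for each $a\in C$ a Hamilton path from $(a,p)$ to $(a,p')$ contains them.
\end{lem}

\begin{pf}
Take a spanning tree of $G$ containing the projections and, in the second case, the given path. Start with all copies of $C$. In the second case, delete an edge $aa'$ from the copies along the path and join consecutive copies at $a',a,\ldots,a'$.

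Greedily assign an edge of $C$ to every remaining tree edge. Tree edges with a common end receive different edges, and we avoid edges deleted or prescribed in the two copies concerned. Treat first the projections of prescribed edges, giving each an edge of $C$ through the prescribed spine coordinate. Now switch at all assigned edges.
\end{pf}

\begin{lem}\label{lem:faults}
Let $m$ be large. Suppose that $\Omega\subset\F_2^m$ has at most $m^6$ words, equally many of each parity, at pairwise distance at least $50$. Then $\F_2^m\setminus\Omega$ has a Hamilton cycle.
\end{lem}

\begin{pf}
View the cube as a family of $4$-cycles, called fibres, over the base $\F_2^{m-2}$. Pair the even words of $\Omega$ with the odd ones. For each pair, join both projections to a uniformly random base vertex by random shortest paths. Except with exponentially small probability, all these paths have length at most $2m/3$. A vertex $j$ steps from the start is uniform on a sphere of radius $j$. For $20\le j\le2m/3$ it is therefore within distance two of a given vertex with probability $O(m^{-18})$. There are $O(m^{14})$ pairs of path vertices, and the first $20$ steps from distinct starts stay far apart. We can thus join the pairs by base paths at mutual distance at least three.

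The fibres over one such path, with the two words removed, have a Hamilton cycle. Indeed, the rest of the first fibre is a path with antipodal ends. Both ends step to the next fibre, cover it by one step each in the same direction, and continue. By parity they enter the last fibre at the two neighbours of the removed word, and its remaining vertex joins them. This cycle has two edges in each fibre.

Choose edges of a Hamilton path of the base that form a spanning tree when the base paths are contracted. Each vertex is on at most two chosen edges. No chosen edge has both ends on base paths, and a vertex outside these paths is on at most one chosen edge leading to them. We can therefore assign fibre edges first to the chosen edges meeting the paths, using the two available edges, and then to the others, so that incident edges receive different fibre edges. Switching gives one cycle.
\end{pf}

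\section{The head positions}\label{sec:heads}

\subsection{Majority functions}

Put $\eta=10^{-5}$. There is a constant $p_0>1/\eta$ such that every prime $p\ge p_0$ has a map $\psi_p=(\psi_{p,1},\ldots,\psi_{p,20}):\Z_p\to\F_2^{20}$ with
\begin{equation}\label{eq:psi}
 |\{z:\psi_p(z)=a,\ \psi_p(z+d)=a'\}|\le 2\cdot4^{-20}p
\end{equation}
for all $a,a'$ and all $d\ne0$. A random map works, by the bounded differences inequality. In particular, no $\psi_{p,j}$ is constant.

\begin{defi}\normalfont
An integer $m=m_1m_2$ is \emph{admissible} if it is squarefree, it has at most $2\log\log m$ prime factors, all at least $p_0$, and each $m_i$ has at least four prime factors and exceeds $\exp\sqrt{\log m}$.
\end{defi}

Throughout, $b$ is a fixed integer, and $m$ is admissible, coprime to $b$, and tends to infinity. Let $X_i=\prod_{p\mid m_i}\Z_p$. For each $i\in\{1,2\}$, each $j\le20$, each set $T$ of three primes dividing $m_i$, and each vector of signs $(\epsilon_p)\in\F_2^T$, take a new \emph{helper prime} $\ell$ and define
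\[
 f_\ell(z)=\maj\bigl(\psi_{p,j}(z_p)+\epsilon_p:p\in T\bigr)\in\{0,1\}\subset\Z_\ell .
\]
The three arguments of this majority are the \emph{literals} of $\ell$. As helpers we use the least primes not dividing $2bm$. Let $Y_i$ be the product of the groups $\Z_\ell$ belonging to $i$, and let $f_i:X_i\to Y_i$ have coordinates $f_\ell$. Put $f=(f_1,f_2)$ and
\[
 X=X_1\times X_2,\quad Y=Y_1\times Y_2,\quad K_i=X_i\times Y_i,\quad K=X\times Y.
\]
The group $K$ is cyclic of odd squarefree order. Our head system is $K$ with
\[
 H=\{(z,f(z)):z\in X\}.
\]
Write $l_i,l,k_i,k$ for the orders of $Y_i,Y,K_i,K$. We have $\log l=O((\log\log m)^4)$, so
\begin{equation}\label{eq:sizes}
 k=m^{1+o(1)},\qquad k_1+k_2=o\bigl(m/(l\log m)\bigr).
\end{equation}

The words form the cube $W=\F_2^X$. A \emph{necklace} is an orbit under the rotations $(R^xu)(z)=u(z+x)$. An \emph{$i$-line} is the set of $z\in X$ with a given component $z_i\in X_i$. For $g=(x,y)\in K$ we have
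\[
 w_g(s)=R^xu_g(s),\quad\text{where}\quad u_g(s)(z)=s\bigl(z,y+f(z-x)\bigr).
\]
For $h=(x,y)\in K_i$ and $z\in X_i$, put $\xi_h(z)=y+f_i(z-x)$.

\begin{lem}\label{lem:separation}
If $h\ne h'$ in $K_i$, then $\xi_h(z)=\xi_{h'}(z)$ for at most $\eta m_i$ elements $z\in X_i$.
\end{lem}

\begin{pf}
Let $h=(x,y)$ and $h'=(x',y')$. If $x=x'$, equality never holds. Otherwise choose $p$ with $x_p\ne x'_p$ and fix the other coordinates of $z$. For each $j$, some helper satisfies $f_\ell(z-x)=\psi_{p,j}(z_p-x_p)$, since the signs can make its other two literals disagree. Equality therefore forces $\psi_p(z_p-x_p)$ to be a fixed function of $\psi_p(z_p-x'_p)$. By \eqref{eq:psi} this holds for at most $2^{-19}p$ values of $z_p$.
\end{pf}

\subsection{Two kinds of moves}

For $\alpha:Y\to X$, the indicator of $\{(\alpha(y),y):y\in Y\}$ is a move precisely when
\begin{equation}\label{eq:fixed-point}
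 x+z=\alpha(y+f(z))
\end{equation}
has exactly one solution $z$ for every $(x,y)$. This holds in two cases.
\begin{itemize}
\item[(M1)] The coordinates of $\alpha$ in a set $T$ of primes dividing $m_i$ are constant. The others depend only on helpers whose triples lie in $T$.
\item[(M2)] The helpers $\ell,\ell'$ have the same $j$ and distinct triples $\{p,r,r'\}$, $\{p',r,r'\}$, with equal signs at $r$ and opposite signs at $r'$. The coordinate $\alpha_{p'}$ depends only on $y_\ell$, the coordinate $\alpha_p$ depends only on $y_{\ell'}$, and the others are constant.
\end{itemize}
In (M1) we solve first for the coordinates in $T$. In (M2) the values $z_r,z_{r'}$ already determine one of $f_\ell(z),f_{\ell'}(z)$. This determines one of $z_{p'},z_p$, and then the other.

Let $\cS_i$ be the span of the moves that do not depend on the component in $Y_{3-i}$. It is invariant under $K$, and for $s\in\cS_i$ the word $u_g(s)$ depends only on the component $g_i\in K_i$. By (M1), $\cS_i$ contains each word $u\in W$, regarded as the \emph{plain} state $(z,y)\mapsto u(z)$. For $y^*\in Y_i$ and an even word $a$ supported in one $i$-line, it also contains the state
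\begin{equation}\label{eq:line-state}
 a^{y^*}(z,y)=\begin{cases}a(z)&\text{if }y_i=y^*,\\0&\text{otherwise.}\end{cases}
\end{equation}

For a prime $q\mid k_i$, let $\Gamma_q$ be the graph on $X$ joining $z$ and $z'$ if $w_0(A)=e_z$ and $w_t(A)=e_{z'}$ for some move $A\in\cS_i$ and some $t\in\Z_q\subset K$. The components of such graphs cause the loss in Proposition~\ref{prop:bounds}. The heads were chosen to make them few.

\begin{lem}\label{lem:mixing}
The graph $\Gamma_q$ has at most two components, and each is a union of $i$-lines.
\end{lem}

\begin{pf}
Suppose that $q\mid m_i$. Constant maps $\alpha$ show that $z_q$ can be changed freely within a component. Given $z$ and a triple $T\ni q$, choose a helper $\ell$ on $T$ whose other two literals disagree at $z$, and then $t\in\Z_q$ with $f_\ell(z-t)\ne f_\ell(z)$. A move (M1) depending on $y_\ell$ joins $z$ to any $z'$ that agrees with $z-t$ on $T$. Thus the coordinates outside $T$ can be changed freely. Every prime other than $q$ lies outside some such $T$, so $\Gamma_q$ is connected.

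Suppose that $q=\ell$ is a helper with triple $T=\{p,r,r'\}$, and take $t=1$. A move (M1) joins any two points that agree on $T$. Assume that the literals at $r,r'$ agree at $z$, and choose $p',\ell'$ as in (M2). Let $z'$ differ from $z$ only at $p$ and $p'$, with $\psi_{p',j}(z'_{p'})\ne\psi_{p',j}(z_{p'})$. Then $f_\ell(z')=f_\ell(z)$ and $f_{\ell'}(z')\ne f_{\ell'}(z)$. So $f(z)$ and $t+f(z')$ differ at both $\ell$ and $\ell'$, and a move (M2) joins $z$ to $z'$. Hence a coordinate in $T$ can be changed freely whenever the other two literals agree. Each of the two level sets of $f_\ell$ therefore lies in one component.
\end{pf}

The \emph{$q$-type} of a word is the vector of its parities on the components of $\Gamma_q$.

\section{Tiling almost all words}\label{sec:tiling}

This section proves the following statement. Adjacency of states plays no role in it.

\begin{prop}\label{prop:tiling}
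Fix $N\ge1$. For large $m$ there is a union $\Omega\ne\emptyset$ of necklaces such that $|\Omega|\le m^6$, the words of $\Omega$ have pairwise distance at least $50$, and a family of states tiles $W\setminus\Omega$. The numbers of even and odd words in $W\setminus\Omega$ are equal and divisible by $Nk$.
\end{prop}

\subsection{Formations}

Put $\nu=l\lceil\log m\rceil$. An \emph{$i$-segment} is a set of $\nu$ positions in one $i$-line. Take a $1$-segment and a disjoint $2$-segment. On the $i$-segment take a set $\Phi_i$ of $l_i$ even words, including zero, indexed by $Y_i$. Let $\varphi$ be the state for which $\varphi(\cdot,y)$ is the sum of the words indexed by $y_1$ and $y_2$, and put $\Phi=\Phi_1+\Phi_2$. For $v\in W$ we call $v+\varphi$ a \emph{formation} on $v+\Phi$. Since $f_i$ is constant on $i$-lines,
\begin{equation}\label{eq:formation}
 \partial(v+\varphi)=\sum_{a\in\Phi}\ \sum_{x\in X}[R^x(v+a)].
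\end{equation}

We first tile most words by formations. Identify $X$ with $\Z_m$, and call an occurrence of $11110{*}{*}0$ a \emph{marker}, where the two \emph{free bits} are arbitrary. Markers cannot overlap, so changing free bits neither creates nor destroys one. Changing them in all ways partitions $W$ into \emph{cells}, which are permuted by rotation.

Call a cell \emph{good} if it has at least $m/1000$ markers and no nontrivial rotation fixes it. In each good cell choose $\lfloor m/(4000\nu)\rfloor$ segments of each kind, pairwise disjoint and using only first free bits. This can be done greedily by \eqref{eq:sizes}. Using a Gray cycle, divide all but fewer than $2l$ of the words on each $i$-segment into groups of $l_i$ words of equal parity and diameter at most $2l$. Make these choices for one cell in each rotation orbit and transport them to the others. A segment is \emph{active} in a word if its content belongs to a group.

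Let $B$ consist of the words outside good cells and the words in which at least half of the segments of one kind are inactive. It is a union of necklaces, and
\begin{equation}\label{eq:bad}
 |B|\le2^{(1-10\eta)m}.
\end{equation}
Indeed, Chernoff's bound on $\lfloor m/8\rfloor$ disjoint intervals shows that the proportion of words with too few markers is at most $e^{-m/5000}$. Cells fixed by a nontrivial rotation contain at most $m2^{m/3+m/4}$ words. The proportion with too many inactive segments is at most $2^{-(1+o(1))m/8000}$.

Letting each active segment range over its group partitions $W\setminus B$ into \emph{subcells} of diameter at most $m/(1000\log m)$. Any active $1$-segment and active $2$-segment partition a subcell into sets of the form $v+\Phi$. By \eqref{eq:formation}, doing this for one subcell in each rotation orbit tiles $W\setminus B$.

\subsection{The omitted words}

For a prime $q\mid k$, let $W_q$ be the group of plain states fixed by $\Z_q$. If $q$ is a helper, then $W_q=W$.

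\begin{lem}\label{lem:omega}
There is a union $\Omega\subseteq B$ of necklaces with the size, distance and divisibility properties in Proposition~\ref{prop:tiling}, such that for every prime $q\mid k$ the number of words of each $q$-type in $(B\setminus\Omega)\cap W_q$ is divisible by $q$.
\end{lem}

\begin{pf}
The \emph{signature} of a set records, for each $q$ and each $q$-type, the number modulo $q$ of its words in $W_q$ of that type. By Lemma~\ref{lem:mixing}, signatures lie in a group of order at most $k^4$. Any $k^4$ necklaces include a nonempty subfamily of signature zero. Deleting such subfamilies from $B$ leaves fewer than $k^4$ necklaces with the same total signature as $B$.

Distinct periodic words have distance at least $p_0$. To see this, let them be fixed by $\Z_p$ and $\Z_{p'}$. The case $p=p'$ is clear. Otherwise their sum has the form $a(z_p)+a'(z_{p'})$ on each coset of $\Z_p\times\Z_{p'}$, and a nonzero array of this form has weight at least $\min(p,p')$.

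The signature of an aperiodic necklace depends only on the parities of a representative on the lines. Any consistent line parities are attained by a word of weight at most $m_1+m_2$. Add to it a random word that is even on every line and supported in a fixed $\lfloor m_1/100\rfloor\times\lfloor m_2/100\rfloor$ rectangle. The result has too few markers, so it lies in $B$. With probability $1-e^{-\Omega(m)}$ it has distance at least $50$ from its own nontrivial rotations and from any polynomially many given words. We use this to replace the aperiodic necklaces one at a time. Call the resulting set $\Omega$.

The signature of $B\setminus\Omega$ is zero. A $q$-type determines the parity, words outside $W_q$ lie in $\Z_q$-orbits of size $q$, and $W\setminus B$ is tiled. Hence the numbers of even and odd words outside $\Omega$ are divisible by $k$. We can add to $\Omega$, in the same way, $l$ aperiodic necklaces with equal line parities. This adds $k$ words of a chosen parity and preserves the signature. Adding $O(mk^4)$ words in this manner makes $\Omega$ nonempty and the two numbers equal and divisible by $Nk$. By \eqref{eq:sizes}, $|\Omega|\le m^6$.
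\end{pf}

\subsection{A signed tiling}

For $h\in K_i$, put $V_{i,h}=\{s\in\cS_i:u_h(s)=0\}$. Given $v_h\in V_{i,h}$ for all $h\in K_i$, write $v_S=\sum_{h\in S}v_h$. For every state $s$,
\begin{equation}\label{eq:exchange}
 \sum_{S\subseteq K_i}(-1)^{|S|}\,\partial(s+v_S)=0,
\end{equation}
because adding or removing $g_i$ from $S$ does not change the window at $g$.

\begin{lem}\label{lem:signed}
The element $\one_{B\setminus\Omega}$ is a sum of at most $2^{(1-10\eta+o(1))m}$ terms $\pm\partial s$ with $s\in\cS_1+\cS_2$.
\end{lem}

\begin{pf}
The numbers $k/q$ have greatest common divisor one, so it suffices to treat $(k/q)\one_{B\setminus\Omega}$ for each prime $q\mid k$. Let $q\mid k_i$. If $u\notin W_q$ has necklace $O$, then $(k/q)\one_O$ is an integer multiple of $\partial u$. It remains to treat $F=(B\setminus\Omega)\cap W_q$. Extend $\partial$ linearly to the group ring $\Z[W_q]$. Then $(k/q)\one_F=q^{-1}\partial\one_F$.

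For $h\in K_i$, let $D_h$ be the group of $d\in W_q$ for which $w_h(d)$ has $q$-type zero. It depends only on the coset $h+\Z_q$. Call an element
\begin{equation}\label{eq:product}
 [u]\prod_{h\in K_i/\Z_q}([0]-[d_h])\qquad(u\in W_q,\ d_h\in D_h)
\end{equation}
a \emph{basic product}. We claim that its image under $q^{-1}\partial$ is a signed sum of at most $2^{k_i}$ boundaries.

Fix a representative $h$ of each coset. The word $w_h(d_h)$ is a sum of words $e_z+e_{z'}$ over edges of $\Gamma_q$. It thus equals $w_h(v)$, where $v$ is a sum of states $A+t\cdot A$ with $A\in\cS_i$ and $t\in\Z_q$. Put $v_h=d_h+v$ and $v_{h-t}=t\cdot v_h$ for $t\in\Z_q$. Then $v_{h-t}\in V_{i,h-t}$, and $\sum_tv_{h-t}=d_h$ because $q$ is odd. Apply \eqref{eq:exchange} with $s=u$. The sets $S$ invariant under $\Z_q$ contribute the boundary of \eqref{eq:product}. The other sets form orbits of size $q$, within which signs and boundaries are equal. This proves the claim.

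Now work in $\F_q[W_q]$. For a subgroup $D$, let $I(D)$ be the kernel of the map to $\F_q[W_q/D]$. The algebra is a product of fields, since $W_q$ is an abelian $2$-group. Hence $\bigcap_hI(D_h)$ is the product of these ideals, and it is spanned by basic products. It contains $\one_F$, by Lemma~\ref{lem:omega} and the rotation invariance of $F$.

Let $D=\bigcap_hD_h$. This group contains the words of $W_q$ that are even on all $i$-lines, so its index is at most $2^{m_i}$. Subtracting a combination of at most $2^{m_i}$ basic products from $\one_F$ therefore leaves an element of $I(D)$, whose support has size at most $|F|+2^{o(m)}$. This element is a combination of at most that many binomials $[u]([0]-[d])$, $d\in D$. Each binomial is a scalar multiple of the basic product with all $d_h=d$.

Lift the coefficients to $\{0,\ldots,q-1\}$. Then $\one_F$ is a signed sum of at most $(|F|+1)2^{o(m)}$ basic products and elements $q[u]$. Apply $q^{-1}\partial$ and use \eqref{eq:sizes} and \eqref{eq:bad}.
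\end{pf}

\subsection{Separating the negative states}

We next introduce random states. A \emph{variable} of \emph{side} $i$ and \emph{index} $h$ is a uniformly random element of $V_{i,h}$, independent of all other variables. Its translate by $t\in K$ is uniform in $V_{i,h-t_i}$ and is said to have index $h-t_i$. An \emph{expression} is a fixed state in $\cS_1+\cS_2$ plus a sum of translates of distinct variables.

An \emph{occurrence} is a pair $(\sigma,g)$ of an expression and an element of $K$. Its \emph{label} lists the variables that contribute to $w_g(\sigma)$. Precisely, it consists of the pairs $(v,g_i+t_i)$, for the summands $t\cdot v$ of side $i\in\{1,2\}$ whose index is not $g_i$. Translating an expression permutes its occurrences and preserves their labels.

\begin{lem}\label{lem:cancel}
There is a signed family of at most $2^{(1-10\eta+o(1))m}$ expressions with $\sum\pm\partial\sigma=\one_{B\setminus\Omega}$ for all values of the variables, such that:
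\begin{enumerate}
\item[(i)] each expression contains variables of both sides, $o(m)$ in all, and each variable lies in $2^{o(m)}$ expressions;
\item[(ii)] the occurrences in negative expressions have distinct nonempty labels;
\item[(iii)] any two expressions can be translated so that every common variable has the same translation in both.
\end{enumerate}
\end{lem}

\begin{pf}
An \emph{exchange on side $i$} takes new variables $v_h$ of index $h\in K_i$ and replaces $\sigma$ by the expressions $\sigma+v_S$, $S\ne\emptyset$, with the signs given by \eqref{eq:exchange}. The occurrence $(\sigma,g)$ passes, with its word, label and sign, to $(\sigma+v_{g_i},g)$. The other occurrences form pairs
\[
 (\sigma+v_S,g),\quad(\sigma+v_{S\cup\{g_i\}},g)\qquad(\emptyset\ne S\not\ni g_i)
\]
with equal words, equal labels and opposite signs. If $\sigma$ contains a variable of the other side, this label appears nowhere else. Indeed, it determines $S$ and $g_i$, and the other component of $g$ is either recorded in the label or equal to the index of that variable.

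Apply an exchange on side $2$ to every term in Lemma~\ref{lem:signed}, and call the resulting occurrences \emph{old}. Those with nonempty label are paired as above. Those with empty label are the windows of the original terms. Pair each negative one with a different positive one having the same word. Next apply an exchange on side $1$ to every expression, and then an exchange on side $2$ to every expression. Now distinct old occurrences lie in distinct expressions, each containing exactly one variable from each of the last two rounds. Every label created in these two rounds occurs once with each sign.

Consider a pair of old occurrences, lying in a positive expression $\sigma^+$ and a negative expression $\sigma^-$. Translate them so that both occurrences have $g=0$. Every $s\in\cS_1+\cS_2$ with $w_0(s)=0$ lies in $V_{1,0}+V_{2,0}$, as one sees by adding the same plain state to both summands. Hence
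\[
 \sigma^++\sigma^-=v^{(1)}+v^{(2)},
\]
where $v^{(i)}$ consists of a fixed element of $V_{i,0}$ and variables of side $i$ and index $0$. The expression $\sigma^0=\sigma^++v^{(2)}$ has the side $1$ variable of $\sigma^+$ and the side $2$ variables of $\sigma^-$. Exchange $\sigma^+$ on side $2$, using $v^{(2)}$ in place of the new variable of index $0$. This produces $\sigma^0$. Exchange $\sigma^0$ on side $1$, using $v^{(1)}$ in the same way. This produces a positive copy of $\sigma^-$, which we cancel against the negative one.

In this operation, labels containing a new variable occur once with each sign, as before. The labels of $(\sigma^\pm,g)$, $g\ne0$, keep their signs, and the old pair disappears. The only other labels are those of $(\sigma^0,g)$ with $g_1,g_2\ne0$, each once with each sign. They are new, since the side $1$ variable of $\sigma^+$ and the last-round variable of $\sigma^-$ occur together in no other operation. Treating all old pairs gives (ii). The size bound and (i) follow from \eqref{eq:sizes}.

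For (iii), the expressions created for one pair already have matching translations. Within any expression, the variables that come from the three rounds applied to one original term have the same translation. Variables of two terms occur together only in expressions built on $\sigma^0$ for a pair with empty label, and for distinct such pairs these expressions share no variable of side $1$. In all remaining cases the common variables of two expressions therefore come from one term, and one translation aligns them.
\end{pf}

For $\Lambda\subseteq K$, put $u_\Lambda=\sum_{g\in\Lambda}u_g$. For $z\in X_i$, let $\Lambda_i(z)\subseteq Y_i$ be the set of values taken an odd number of times by $\xi_{g_i}(z)$, $g\in\Lambda$. Its size has the parity of $|\Lambda|$. If $a$ is an even word on the $i$-line at $z$, then
\begin{equation}\label{eq:response}
 u_\Lambda(a^{y^*})=\begin{cases}a&\text{if }y^*\in\Lambda_i(z),\\0&\text{otherwise,}\end{cases}
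\end{equation}
and $a^{y^*}\in V_{i,h}$ whenever $y^*\ne\xi_h(z)$. Put
\[
 L(\sigma)=\{u_\Lambda(\sigma):|\Lambda|\text{ odd}\},\qquad
 U(\sigma)=\{u_\Lambda(\sigma):|\Lambda|\text{ even}\}.
\]
Thus $L(\sigma)$ is a coset of $U(\sigma)$. There are at most $2^{k_1+k_2}$ distinct maps $u_\Lambda$ on $\cS_1+\cS_2$. Let $\rho=m/\log m$.

\begin{lem}\label{lem:generic}
The variables have values such that, for all negative expressions $\sigma,\sigma'$:
\begin{enumerate}
\item[(a)] $L(\sigma)$ has distance more than $\rho$ from $B$;
\item[(b)] $L(\sigma)$ has distance more than $2\rho$ from $R^xL(\sigma')$, unless $\sigma=\sigma'$ and $x=0$;
\item[(c)] $u_\Lambda(\sigma)\ne0$ whenever $|\Lambda|$ is even and, for some $i$, the set $\Lambda_i(z)$ is nonempty for at least $m_i/4$ elements $z$.
\end{enumerate}
\end{lem}

\begin{pf}
Each word in question is an affine function of the variables, so it is uniform on its range. We bound the dimensions of these ranges.

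By (ii), $\sigma$ has two variables of one side $i$ with distinct indices $h,h'$, since otherwise some label would be empty. Let $|\Lambda|$ be odd. If $\xi_h(z)\ne\xi_{h'}(z)$, an element of $\Lambda_i(z)$ differs from one of them. By \eqref{eq:response}, we can then add any even word on that line to $u_\Lambda(\sigma)$. By Lemma~\ref{lem:separation}, we can add any word $a$ from a space of dimension $(1-\eta-o(1))m$.

For (b), align $\sigma'$ with $\sigma$ by (iii), which only rotates $L(\sigma')$. Consider $u_\Lambda(\sigma)+R^xu_{\Lambda'}(\sigma')$ with $|\Lambda|,|\Lambda'|$ odd. The changes just described add $a+R^x\pi a$, where $\pi$ sets the entries on certain lines to zero. For $x\ne0$, a word in the kernel of this map is determined by one entry in each coset of $\langle x\rangle$. The kernel has dimension at most $m/p_0$, so the range has dimension at least $(1-3\eta)m$.

Let $x=0$ and $\sigma\ne\sigma'$. Call a variable private if it lies in just one of the two expressions. On some side $i$, one of the following holds:
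\begin{itemize}
\item one expression has two private variables with distinct indices $h,h'$;
\item $\sigma$ and $\sigma'$ have private variables with distinct indices $h$ and $h'$, respectively, and also have a common variable.
\end{itemize}
Otherwise we could choose $g,g'$ so that no private variable contributes to $(\sigma,g)$ or $(\sigma',g')$, with $g_i=g'_i$ on every side having a common variable. These occurrences would have equal labels, contrary to (ii). Take a line with $\xi_h(z)\ne\xi_{h'}(z)$. In the first case a private variable adds any even word on it, as above. The same holds in the second case unless $\Lambda_i(z)=\{\xi_h(z)\}$ and $\Lambda'_i(z)=\{\xi_{h'}(z)\}$. Then the common variable does so, since at least one of these two values is available as $y^*$. Again the dimension is at least $(1-3\eta)m$.

For (c), a nonempty set of even size has an element other than $\xi_h(z)$. One variable of side $i$ thus gives dimension at least $m/5$.

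A ball of radius $2\rho$ has $2^{o(m)}$ words. By \eqref{eq:bad} and (i), the probabilities of all violations involving a given variable sum to at most $2^{(-7\eta+o(1))m}$. Each violation involves $o(m)$ variables. The local lemma applies whenever each bad event, together with those sharing a variable with it, has total probability at most $1/8$~\cite{MR}. Hence all violations can be avoided.
\end{pf}

\subsection{Absorbing the negative states}

Fix values as in Lemma~\ref{lem:generic}. It remains to show that some tiling of $W\setminus B$ contains all negative states. Replacing them by the positive states then adds $\one_{B\setminus\Omega}$ to the total boundary, and Proposition~\ref{prop:tiling} follows.

\begin{lem}\label{lem:absorb}
Some family that tiles $W\setminus B$ contains every negative state.
\end{lem}

\begin{pf}
Let $\sigma$ be negative. Choose a set $I$ of at most $k_1+k_2$ positions on which no nonzero word of $U(\sigma)$ vanishes. The even sets $\Lambda$ with $u_\Lambda(\sigma)=0$ form a vector space. If $\Lambda_i(z)\ne\emptyset$ for one of them, this holds for at least half of them. By (c), they all have $\Lambda_i(z)=\emptyset$ on at least half of the $i$-lines. Choose a formation $\varphi$, with set $\Phi$, whose segments lie in such lines and avoid $I$. Let $I'$ be the union of $I$ and these segments.

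For even $\Lambda$, $u_\Lambda(\sigma)=0$ now implies $u_\Lambda(\varphi)=0$. Hence the words of $L=L(\sigma+\varphi)$ have distinct restrictions to $I$, and the words $v+a$, for $v\in L$ and $a\in\Phi$, have distinct restrictions to $I'$. As $u$ ranges over $U(\sigma+\varphi)$, the word $u_g(\sigma+u)$ ranges over $u_g(\varphi)+L$. Therefore
\begin{equation}\label{eq:trade}
 \sum_{u\in U(\sigma+\varphi)}\partial(\sigma+u)=\sum_{v\in L}\partial(v+\varphi).
\end{equation}
The left side includes $\sigma$, so it suffices to put all the formations $v+\varphi$ into the tiling.

By (a), the words $v+a$ lie outside $B$. For each $v$, choose a formation $\varphi_v$, with set $\Phi_v$, on second free bits of markers of $v$ that avoid $I'$. These are markers of every $v+a$. For each pair $(v,a)$, choose active segments of $v+a$, one of each kind, that avoid $I'$. Both choices are possible by \eqref{eq:sizes}. Let $\Psi_{v,a}$ be the set of $l$ words obtained from $v+a$ by letting these two segments range over their groups.

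Cut each subcell into slices by fixing the segments that meet $I'$. The sets $\Psi_{v,a}+a'$, $a'\in\Phi_v$, lie in distinct slices, since any two differ on $I'$ or in a second free bit. Each slice can be partitioned with its own pair of segments, so we can choose the tiling to contain formations on all these sets. By \eqref{eq:formation}, for fixed $(v,a)$ they can be replaced by the formations $w+\varphi_v$, $w\in\Psi_{v,a}$. These include $v+a+\varphi_v$. For fixed $v$, the formations $v+a+\varphi_v$, $a\in\Phi$, can in turn be replaced by $v+a'+\varphi$, $a'\in\Phi_v$. These include $v+\varphi$.

All subcells used for $\sigma$ lie within distance $\rho$ of $L(\sigma)$. By (b), no subcell is used for two negative states, and no two of the subcells used are rotations of each other. The replacements can therefore be made simultaneously.
\end{pf}

\section{Layers and schedules}\label{sec:layers}

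The states in Proposition~\ref{prop:tiling} need not be adjacent to each other. We now take two extensions. In the second, a few columns keep the windows distinct, while the other columns move freely.

\subsection{Classes of layer words}

Let $b=b_1b_2$ with $b_1\ge7$. Let $c$ be a large prime, and let $\lambda=\lambda(c)$ be the integer in Lemma~\ref{lem:schedules} below. Apply Proposition~\ref{prop:tiling} with $N=b^2c\lambda$, and let $\cD$ be the set of all translates of the tiling states. Let $(K',H')$ be the $(b,b)$-extension of $(K,H)$. Its words are the \emph{layer words} $W'=W^b$, and those in $\Omega'=\Omega^b$ are \emph{null}.

Take a $b$-th root on $\cD$. Extend it to the plain states in $\Omega$ as translation by $\gamma/b$, which exists since $\gcd(b,k)=1$. Let $\cD'$ consist of the sequences in $\cD\cup\Omega$, not entirely in $\Omega$, for which $r_{t+b}$ is the image of $r_t$ under this root. Then $w_0$ maps $\cD'$ bijectively onto $W'\setminus\Omega'$. The group $K'$ acts freely on $\cD'$, because each of its subgroups of prime order lies in $bK'$, which acts freely on the entries in $\cD$.

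Each $u=(u_i)\in W'$ also gives a \emph{plain} state, with $r_{i+by}=u_i$ for $0\le i,y<b$. On plain states every window map is a coordinate permutation preserving $\Omega'$. The \emph{parity vector} of a layer word lists the parities of its $b$ entries. For a plain state or a state in $\cD'$, the parity vectors of the windows are rotations of each other.

\begin{lem}\label{lem:classes}
The set $W'\setminus\Omega'$ has a Hamilton cycle $Z$. It has a partition into \emph{classes}, each divided into \emph{pieces}, with the following properties.
\begin{enumerate}
\item[(i)] A class is defined by a rotation-invariant set of parity vectors, of density at most $b_2(1-2b_12^{-b_1})^{b_2}$. It contains equally many even and odd orbits of $\cD'$, and this number is divisible by $c\lambda$.
\item[(ii)] A piece is connected, has at least $2^{-b-1}|W'|$ words, contains a neighbour of a null word, and is partitioned into cycles of length between $2^{m-1}$ and $2^m$.
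\end{enumerate}
\end{lem}

\begin{pf}
By Lemma~\ref{lem:faults}, $W\setminus\Omega$ has a Hamilton cycle. Let $C$ be a Hamilton cycle of $W$ sharing an edge with it. The words of $\Omega^{b-1}$ are far apart, so $G=W^{b-1}\setminus\Omega^{b-1}$ is connected. Apply Lemma~\ref{lem:prism} to $C\mathbin\square G$, prescribing the shared edge over one neighbour of each word in $\Omega^{b-1}$. Switching with the copies of $W\setminus\Omega$ gives $Z$.

In the cube of subsets of $\Z_{b_1}$, let $U_0$ consist of the cyclic intervals of length two or three, and let $U_1$ be its complement. The set $U_0$ spans an even cycle using every direction. The set $U_1$ also uses every direction. It is connected, since each nonempty member has a smaller neighbour in $U_1$. It has a perfect matching as well. Toggling $0$ matches all of it except two paths of odd order, one starting at $\{1\}$ and one at $\{0,1,2,3\}$. Match these two sets with $\{1,3\}$ and $\{0,1,3\}$, which were partners, and match the rest of each path along the path.

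Split $\Z_b$ into the $b_2$ cosets of its subgroup of order $b_1$. A piece is the set of non-null words whose parity vector lies, on each coset, in a prescribed one of $U_0,U_1$. Rotation permutes these prescriptions, and a class is the union of the pieces in one orbit. This gives the density bound.

The parity vectors of a piece form a connected graph that uses every direction and has a perfect matching. An edge of the matching lets one entry move freely. This partitions the piece into copies of $W$ and $W\setminus\Omega$, and the latter occur and contain neighbours of null words. For connectivity, we can follow any walk of the parity vector without moving an entry into $\Omega$. At an edge in direction $i$ we can set entry $i$ to any target in $W\setminus\Omega$, and afterwards move it only along one fixed edge. In this way we reach every word of the piece having no entry in $\Omega$.

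Finally, each parity vector has $2^{(m-1)b}-(|\Omega|/2)^b$ non-null words. This number is divisible by $Nk=c\lambda|K'|$. The matching shows that a class has equally many parity vectors of each parity.
\end{pf}

We also regard the classes as subsets of $\cD'$.

\subsection{Schedules}

Choose integers $1=n_0<\cdots<n_r=c$ with $r=O(\log c)$, each obtained from its predecessor by doubling or adding one. Put
\[
 J=j_0+\{0,n_0,\ldots,n_r\}\subset\Z_c,\qquad J^+=J\cup\{1,-1\}.
\]
Only $O(\log^2c)$ values of $j_0$ violate
\begin{equation}\label{eq:J}
 0\notin J^+,\qquad -4\notin J^++J^+,
\end{equation}
so we may assume these conditions. In particular, $-2\notin J^+$.

\begin{defi}\normalfont
A \emph{schedule} is a sequence $(E_t)_{t\in\Z}$ of subsets of $\cD'$, with a specified period that is a multiple of $c$ and divides $c\lambda$. Each residue modulo $c$ is \emph{free} or \emph{fixed}. On a free residue, $E_t$ is always the same class. On a fixed residue, the $E_t$ are single orbits of one parity. All fixed residues lie in $J$. The \emph{boxes} of the schedule are the sets $E_t\times\cdots\times E_{t+c-1}$, for $t$ in one period.
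\end{defi}

Free residues behave like the wildcards in universal partial cycles~\cite{FGKMM}.

\begin{lem}\label{lem:schedules}
There is an integer $\lambda$ depending only on $c$ for which the following holds when $b_2$ is large in terms of $c$ and $b_1$. The boxes of some $O(|W'|^{|J|})$ schedules partition $(\cD')^c$. For two distinct classes $E',E''$ and every triple of classes, these schedules include a \emph{bridge schedule}. It has period $c$ and no fixed residue, with the triple at residues $-1,0,1$, with $E'$ at $2,\ldots,(c-1)/2$, and with $E''$ elsewhere.
\end{lem}

\begin{pf}
The main task is to cover $E^c$ for a class $E$. A \emph{colour} is a set of orbits of total size $|E|/c$, half of them even. Number the orbits in each colour so that the parity of an orbit is that of its number. Split $E$ into $c$ \emph{blank} colours. A \emph{letter} is a colour disjoint from $E$. We shall use disjoint letters whose number depends only on $c$. They exist by Lemma~\ref{lem:classes}(i).

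Consider all triples $(j,j',D)$ with $0<D<c$ and $j,j+D,j',j'+D\in J$. For each, take two new sets $T,T'$ of $\mu=\mu(j,j',D)\ge c$ letters, and a $c$-regular bipartite graph of \emph{compatible} pairs between them. Form two patterns on $\Z$. In both, positions with residue outside $J$ carry a star, and the others are blank except for two compatible letters. In the first, a letter of $T$ at residue $j$ is followed $D$ places later by a letter of $T'$. In the second, a letter of $T'$ at residue $j'+D$ is followed $c-D$ places later by a letter of $T$.

Define a digraph whose arcs are the subwords of length $c$ of these patterns that contain a letter, for all choices of colours, with the residues of their positions recorded. Add the subwords without letters that end at residue $j_0$. An arc leads from its first $c-1$ symbols to its last $c-1$ symbols.

At a vertex containing a letter, each pattern through it contributes equally to the indegree and the outdegree: $c$ if the missing residue lies in $J$, and $1$ otherwise. At a vertex without letters, the outdegree minus the indegree is the coordinate, at the missing residue, of
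\begin{equation}\label{eq:flow}
 c(e_{j_0}-e_{j_0+1})+\sum\mu(j,j',D)\,(e_j-e_{j+D}-e_{j'}+e_{j'+D})\in\Z^J.
\end{equation}
Modulo the vectors in the sum, induction gives $e_{j_0+n_i}-e_{j_0}\equiv n_i(e_{j_0+1}-e_{j_0})$. For $n_r=c$ the left side is zero. Thus \eqref{eq:flow} vanishes for some integers $\mu$. Interchanging $j$ and $j'$ negates a vector, so we can add a constant to all $\mu$ and make them at least $c$.

The digraph is now balanced and depends only on $c$. Decompose it into circuits. Their lengths are multiples of $c$; let $\lambda$ be a common multiple of them. For each circuit and each choice of an orbit number for every residue in $J$, replace stars by $E$ and colours by their orbits with the chosen numbers. This gives schedules.

The boxes of these schedules cover $E^c$ once. A single letter of $T$ appears in the last $D$ positions of an arc from the first pattern, and in the first $c-D$ positions of an arc from the second. Likewise, a single letter of $T'$ appears once in each position, and a compatible pair appears once in each of its $c$ rotations. The other boxes are therefore disjoint. Their union is invariant under rotation of the $c$ entries. It consists of tuples with one entry outside $E$, or with two such entries at a distance in $J-J$, and membership depends only on the orbits and relative position of these entries.

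Do this for every class $E$. Split the remaining tuples of the two shapes just described according to the orbits of their exceptional entries. Split all other remaining tuples according to their sequences of classes. Every part has a nonconstant sequence of classes, so it has $c$ disjoint rotations, because $c$ is prime. These are the boxes of one schedule of period $c$, which we position so that its fixed residues lie in $J$. The bridge sequences are pairwise inequivalent under rotation, since four copies of $E'$ are followed by four copies of $E''$ in just one place. We may therefore position all of them as stated.
\end{pf}

\subsection{States for all words outside a small set}\label{subsec:family}

Let $(K^*,H^*)$ be the $(c,\lambda)$-extension of $(K',H')$. Its words have length $n=bcm$ and consist of $c$ layers. Take a $\lambda$-th root $\theta$ on $\cD'$ that preserves classes. Choose one element from each cycle of $\theta$ and call it an \emph{anchor}. A state \emph{has anchor $d$} if $r_{cy}=\theta^yd$ for all $y$. For $0<i<c$, column $i$ is \emph{plain with word $u$} if $r_{i+cy}$ is the plain state $u$ for $0\le y<\lambda$. Flipping a bit of $u$ is a \emph{plain move}.

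For each schedule, and each of its shifts by a multiple of $c$ within one period, take all states of the following form.
\begin{itemize}
\item The state has an anchor in $E_0$.
\item Every other free column is plain, with a word in its class.
\item In a fixed column $j$ we have $r_t=g_j\cdot o_t$ for $0\le t<c\lambda$. Here $o_t$ is a fixed representative of the orbit $E_t$, and $g_j\in K'$ is arbitrary.
\end{itemize}
For bridge schedules we make one change: column $1$ is given by $r_{1+cy}=\theta^yd'$, with $d'\in E_1$ arbitrary.

These states tile the words with no null layer. Indeed, such a word lies in one box, which determines the schedule and the time modulo $c$. The layer at residue $0$ equals $w_0(\theta^yd)$ for a unique anchor $d$ and a unique $y$ modulo $\lambda|K'|$. This determines the time in $K^*$, and hence the shift of the schedule. Each other layer then determines its column uniquely.

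For words with null layers, the positions of these layers determine the time modulo $c$.

\begin{lem}\label{lem:standard}
We can choose one \emph{standard} set from each rotation class of nonempty proper subsets of $\Z_c$ as follows. Every standard set contains $-2$ and omits $0$. The \emph{basic} sets $\{-2\}\cup S'$, $S'\subseteq J^+$, are standard. Every other standard set $S$ has a standard \emph{parent} $S\setminus\{x\}$.
\end{lem}

\begin{pf}
If rotation by $x\ne0$ takes a basic set to a basic set, then $-2+x$ and $-2-x$ lie in $J^+$, contrary to \eqref{eq:J}. We treat the other classes by induction on size. Given $S$ in such a class, choose $x\in S$ with $x-2\notin S$, and rotate so that $S\setminus\{x\}$ is standard. Then $-2\in S$, so $x\ne0$.
\end{pf}

For every standard set $S$, take all states that have an anchor and whose other columns are plain, with null words exactly in $S$. As above, these tile the words having some but not all layers null. Together, the two families tile
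\begin{equation}\label{eq:covered}
 \F_2^n\setminus\Omega^{bc}.
\end{equation}

\section{Construction of the code}\label{sec:construction}

\subsection{Prisms and links}

Choose residues $j_1,j_2,j_3$ between $3$ and $(c-5)/2$, at distance at least three from each other and from $J^+$. We partition the states of Section~\ref{subsec:family} into three kinds of prisms.

An \emph{ordinary prism} comes from a shifted schedule. Fix the columns that are not specified as plain, and fix a piece for every plain column. In column $j_1$ fix one of the cycles partitioning the piece, and use it as the spine.

The \emph{hub} $\mathcal H(d,\omega)$, for an anchor $d$ and a null word $\omega$, comes from the basic sets. Column $-2$ has word $\omega$, the columns in $J^+$ range over $W'$, and the other plain columns range over $W'\setminus\Omega'$. Its spine is $Z$ in column $j_2$. We call the word in column $j_3$ the \emph{counter}. The words in the columns outside $J^+\cup\{0,-2,j_2,j_3\}$ form the \emph{address}.

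A \emph{null prism} comes from a standard set $S$ that is not basic, with the anchor and the null words fixed. Its spine is $Z$ in any remaining column. The states with $S=\Z_c\setminus\{0\}$ have no remaining column. We add them to the prisms of the parent set, whose only remaining column then ranges over the whole cube $W'$.

A \emph{link} between two prisms is a $4$-cycle of states with one edge in the first and the opposite edge in a translate of the second. We now specify a tree of links. Some states needed in the hubs will be supplied by Lemma~\ref{lem:towers}.

Fix an anchor $d_0$ and a null word $\omega_0$ adjacent to a piece of $E''$. The root is $\mathcal H_0=\mathcal H(d_0,\omega_0)$. For each hub $\mathcal H(d,\omega)$ choose an ordinary prism $Q(d,\omega)$ from a bridge schedule, with anchor $d_0$ and with $d'=d$. Its pieces in columns $-2$ and $-1$ are to contain neighbours of $\omega_0$ and $\omega$, respectively, and its pieces in columns $j_2$ and $j_2+1$ are to be equal. These prisms can be chosen distinct, as there are exponentially many spines. The translate $1\cdot Q(d,\omega)$ has anchor $d$, and all its other columns are plain except column $-1\in J^+$. Put $Q_0=Q(d_0,\omega_0)$. The links are as follows.
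\begin{enumerate}
\item Every ordinary prism other than $Q_0$ is linked to a hub with the same anchor, by moving column $-2$ to a null word. For $Q(d,\omega)$ this hub is $\mathcal H_0$.
\item Every hub $\mathcal H(d,\omega)\ne\mathcal H_0$ is linked to $1\cdot Q(d,\omega)$ in the same way.
\item Every null prism is linked to the prism or hub of its parent set $S\setminus\{x\}$, by moving column $x$ from its null word to a neighbour.
\end{enumerate}
This is a tree on all prisms except $Q_0$. In links of the first two kinds we use an edge in the counter column, lying on one of the cycles that partition the piece. In links of the third kind we use an edge of $Z$, in column $j_2$ or $j_3$ if the parent is a hub.

We attach $Q_0$ by two single edges. Choose $s',t'\in Q_0$ of opposite parity and with equal spine coordinates, such that columns $-2$ of $s'$ and of $1\cdot t'$ are adjacent to $\omega_0$, and columns $j_2$ of $s'$ and of $1\cdot t'$ are equal. Let $s$ and $t$ be obtained from $s'$ and $1\cdot t'$ by moving column $-2$ to $\omega_0$.

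A hub has at most $|W'|^{O(\log c)}$ links. For each of them, and for each of $s,t$, at least $|W'|^{c/2}$ addresses are available. As $c$ is large, we can choose greedily so that the addresses used in one hub have pairwise distance at least three. Call these addresses \emph{stations}.

We can also make the link edges in every prism have disjoint projections. In a hub this follows from the choice of stations. An ordinary prism has at most two links, and we give them different words in a column that belongs to both addresses and is not the spine. A null prism has at most $c|\Omega'|$ children, and we choose its link to its parent first. The projection of a link to a child has exponentially many choices, unless it is just a neighbour of a null word. We treat those links before the others, using the fact that distinct null words have no common neighbour.

\subsection{Modifying the hubs}

The states required at a station may have columns in $J^+$ that are not plain. We bring them into the hub gradually, using the counter.

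\begin{lem}\label{lem:towers}
Each hub can be replaced by a prism with the same spine that tiles the same words and contains all its required link edges. The new root also contains $s$ and $t$, and their projections are joined by a path avoiding the projections of the link edges.
\end{lem}

\begin{pf}
Consider a station, and let $\delta$ be the part of its required states in the columns $J^+$. If $\delta$ is plain, nothing is needed. Otherwise choose states $\delta_0,\delta_1,\ldots,\delta_T$ supported in these columns, with $\delta_1=\delta$, $\delta_T=0$, and consecutive states adjacent. A shortest sum of moves is linearly independent, so we may take $T\le|K^*|+1\le m^2$. By Lemma~\ref{lem:classes}(ii), the required counter edge extends to a path $p_0,p_1,\ldots,p_T$ of non-null words. For $s$ and $t$, take any such path starting at their counter.

Let $\mathcal P$ be the space of plain states in the columns $J^+$ that have even total weight. At this station, for counter $p_i$ with $i<T$, replace the plain states in the columns $J^+$ by
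\[
 (\delta_i+\mathcal P)\cup(\delta_{i+1}+\mathcal P).
\]
Do this for every value of the spine coordinate. At each time, the windows map these two cosets bijectively onto the two parity classes of $(W')^{J^+}$. Hence the same words are tiled. The state $\delta$ is present at both $p_0$ and $p_1$, as required.

For $u\in\mathcal P$, the steps
\[
 (\delta_i+u,p_i)\longrightarrow(\delta_{i+1}+u,p_i)\longrightarrow(\delta_{i+1}+u,p_{i+1})
\]
lead from every new state to an unchanged state at the same station. That state has a neighbour whose address is not a station. The addresses span a product of copies of $Z$, which stays connected when vertices at pairwise distance at least three are removed. So the graph of projections is connected. Using only plain moves and the steps above, its maximum degree is at most $n+1$. The same steps join the projections of $s$ and $t$ without meeting any other station.
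\end{pf}

\subsection{The main theorem}

\begin{thm}\label{thm:lengths}
There is an absolute constant $c_0$ with the following property. Let $c\ge c_0$ be prime, let $b_1\ge7$, let $b_2$ be sufficiently large in terms of $c$ and $b_1$, and put $b=b_1b_2$. For every sufficiently large admissible $m$ coprime to $b$, there is a binary STGC of length $n=bcm$ and period at least
\[
 2^n-m^{6bc}.
\]
\end{thm}

\begin{pf}
Modify the hubs by Lemma~\ref{lem:towers}. The states $s,t$ have opposite parity and equal spine coordinates, so every path between their projections has odd length. The same holds for $s',t'$. By Lemma~\ref{lem:prism}, the root has a Hamilton path from $t$ to $s$ containing its link edges, and $Q_0$ has a Hamilton path from $s'$ to $t'$. The edge $ss'$ joins them into a path from $t$ to $t'$.

Every other prism has a Hamilton cycle containing its link edges. For the enlarged null prisms, which are cubes with one link, this follows from the symmetry of the cube. Since the links form a tree, we can translate the prisms so that every link is a $4$-cycle between the translates chosen. Translation does not change boundaries. Switching at all links inserts every cycle into the path.

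The resulting path tiles the set \eqref{eq:covered}. Its last state $t'$ is adjacent to $(-1)\cdot t$, and $-1$ generates $K^*$. Lemma~\ref{lem:lift} gives an STGC of period $2^n-|\Omega|^{bc}$.
\end{pf}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that
\[
 M(n)\ge2^n-n^C
\]
for all $n$ outside a set of upper density at most $\varepsilon$. In particular, if $\psi(n)\to\infty$ arbitrarily slowly, then $M(n)\ge2^n-n^{\psi(n)}$ for almost all $n$, and for almost all $n\equiv2\pmod4$.
\end{thm}

\begin{pf}
We may assume that $c_0\ge7$. Choose constants $y_1<y_2<y_3<y_4$ in turn, with $y_3\ge p_0$, so that each of the following fails on a set of upper density at most $\varepsilon/4$.
\begin{itemize}
\item The integer $n$ has two distinct prime factors $c,b_1$ in $[c_0,y_1]$.
\item It has a prime factor at most $y_2$ that exceeds $y_1$ and all the lower bounds on $b_2$ required for $c,b_1\le y_1$.
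\item No square of a prime greater than $y_3$ divides $n$.
\item The part of $n$ composed of primes at most $y_3$ is at most $y_4$.
\end{itemize}
The first two choices use the divergence of $\sum1/p$. Write the part in the last condition as $bc$, and put $m=n/(bc)$. Then $b$ and $c$ satisfy the hypotheses of Theorem~\ref{thm:lengths} and take finitely many values. The integer $m$ is squarefree and coprime to $b$, and its prime factors exceed $p_0$.

By the Hardy--Ramanujan theorem, outside a set of density zero $m$ has between $8$ and $2\log\log m$ prime factors. Suppose that fewer than two of them exceed $\exp\sqrt{\log m}$. Then, for large $n$, the integer $n$ is a prime times an integer at most $\exp(3\sqrt{\log n}\log\log n)$. By Chebyshev's bound, the number of such $n\le x$ is $O(x\log\log x/\sqrt{\log x})$. For all other $n$, putting one large prime in each of $m_1,m_2$ shows that $m$ is admissible. Theorem~\ref{thm:lengths} gives the result with $C=6y_4$.
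\end{pf}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that, at most lengths, one track suffices to list all but polynomially many binary words in Gray order. By Proposition~\ref{prop:bounds}, codes with evenly spaced heads omit at least $2^{n/p}$ words, where $p$ is the least odd prime factor of $n$. Consequently, for almost all $n$, no optimal STGC has evenly spaced heads.

We have not determined $M(n)$ exactly, and the construction applies only to very large lengths. The exponent in Theorem~\ref{thm:main} depends on $\varepsilon$, because all of $\Omega^{bc}$ is omitted. It is open whether one exponent works on a set of density one, and in particular whether $2^n-M(n)\le n^{1+o(1)}$ for almost all $n$. Proposition~\ref{prop:bounds} shows that repeated odd prime factors can force a much larger loss. It would be interesting to find the order of $\log(2^n-M(n))$ in terms of the factorization of an arbitrary $n$.

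\end{document}
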